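\documentclass[11pt,runningheads,orivec]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{pf}[1]{\par\smallskip\noindent\textit{Proof of #1.}\ }%
  {\hfill$\square$\par\smallskip}

\begin{document}

\title{When Does AI Advice Help?\\
Short Proofs from One Secant and One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{When Does AI Advice Help? Short Proofs}
\institute{}
\maketitle

\begin{abstract}
\normalsize
Free advice can make a decision worse by changing what the decision maker chooses to learn afterward.
Chen, Lin, and Huang recently showed that such harm is impossible exactly when the continuation gross value is convex.
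They proved that convexity always holds with two states, and they characterized it by a slope test in classification problems with Shannon costs.
This paper gives shorter, self-contained proofs of both results at full strength.
For two states, one secant of the static value function bounds the gross value from below, so the acquisition problem never has to be solved.
For classification, one identity writes the gross value as a combination of convex functions in which only one coefficient can be negative.
The identity proves the slope test and reduces its exponentially many conditions to a single inequality.

\keywords{Rational Inattention \and AI-Assisted Decision-Making \and Convexity}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A person who receives AI advice can often investigate further before acting.
Investigation is costly, so advice may replace it, and the final action may end up worse.
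Chen, Lin, and Huang~\cite{CLH} study this effect for a Bayesian decision maker with uniformly posterior-separable (UPS) information costs.
She maximizes payoff net of cost, while the analyst measures her gross payoff.

Their main characterization consists of three theorems.
The first says that advice never lowers gross payoff if and only if the continuation gross value $G$ is convex.
This is a direct application of Jensen's inequality, and we include it without claiming any simplification.
The work lies in the other two theorems, which decide convexity.
With two states, $G$ is always convex.
In classification with Shannon costs, $G$ is convex exactly when a family of slope inequalities holds.
Both proofs divide the beliefs into regions, compute $G$ on each region, and check that the pieces join convexly.
Our question is

\begin{center}
\textit{Can convexity of the gross value be proved without joining pieces?}
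\end{center}

It can, in both cases.
First, we prove the binary-state theorem (Theorem~\ref{thm:binary}) with one line.
Take the secant of the static value through the two extreme posteriors that the decision maker reaches without advice.
This line lies weakly below $G$ at every belief and meets $G$ at the prior.
The argument uses no concavification and no formula for $G$.

Second, we prove the slope test (Theorem~\ref{thm:slope}) with one identity, Eq.~\eqref{eq:identity}.
The identity replaces the polyhedral subdivision and the facet-by-facet convexity criterion.
The formula for $G$ behind it follows from one use of $\log t\le t-1$.

Third, the identity strengthens the test.
With $n$ labels there are $n(2^{n-1}-1)$ slope inequalities to consider, and we show that one of them implies all the others.

Theorems~\ref{thm:criterion}--\ref{thm:slope} carry the same numbers as in~\cite{CLH}.
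No result of that paper is used in our proofs.
Its results on informativeness paths and costly interpretation are outside our scope.

\subsection{Related Work}

Our proofs draw on three lines of work.

\paragraph{AI-Assisted Decisions.}
Boyac{\i}, Canyakmaz, and de V\'ericourt~\cite{BCV} prove that machine input improves accuracy in a model with two states, two actions, and Shannon costs.
The general model and the results reproved here are due to Chen, Lin, and Huang~\cite{CLH}, whose proofs are the only earlier ones we know.
Chords of the static value already appear there, as local pieces of $G$.
Our additions are the use of one such chord as a global lower bound, the identity~\eqref{eq:identity}, and the single-inequality form of the test.

\paragraph{Rational Inattention.}
Lemma~\ref{lem:exchange} is the property of locally invariant posteriors of Caplin and Dean~\cite{CD} and Caplin, Dean, and Leahy~\cite{CDL22}.
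A special case, that an optimal posterior calls for no further learning, underlies the analysis of Matyskov\'a and Montes~\cite{MM23}.
The threshold solution in Lemma~\ref{lem:threshold} is also known.
For equal stakes it goes back to Erokhin~\cite{Ero} in rate-distortion theory and to Caplin, Dean, and Leahy~\cite{CDL19} in economics.
Chen, Lin, and Huang derive the weighted version from the logit representation of Mat\v{e}jka and McKay~\cite{MM15}, and for equal stakes they express the threshold as a maximum over sets.
We verify the solution directly with an affine upper bound, in the manner of~\cite{CD}.

\paragraph{Information Before Communication.}
Whitmeyer~\cite{Whi} shows that prior public information benefits the receiver in a class of two-state communication games.
He explains this by a dichotomy: a new belief either keeps the original posteriors attainable or is more extreme than they are.
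Our binary-state proof uses the same dichotomy, with a secant in place of his Blackwell comparison.

\section{Model}
\label{sec:model}

We recall the model of~\cite{CLH}.
Section~\ref{subsec:acquisition} describes acquisition, and Section~\ref{subsec:advice} adds advice.

\subsection{Preliminaries: Costly Information Acquisition}
\label{subsec:acquisition}

The state set $\X$ and the action set $\A$ are finite, and payoffs are $u(a,x)$.
Acting at once on a belief $\nu\in\Delta(\X)$ yields the convex static value
\[
  v(\nu)=\max_{a\in\A}\sum\nolimits_{x}\nu_x\,u(a,x).
\]

\begin{definition}[Splits and UPS Costs]
A \emph{split} of $\mu$ is a finitely supported distribution $\eta$ on $\Delta(\X)$ with mean $\mu$.
Given a continuous concave $\Phi:\Delta(\X)\to\mathbb R$, its \emph{UPS cost} is $\Phi(\mu)-\E_\eta\Phi$.
Its \emph{gross utility} is $\E_\eta v$.
\end{definition}

Starting from $\mu$, the decision maker chooses a split of $\mu$ to maximize gross utility minus cost.
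Put $F=v+\Phi$.
Since $\Phi(\mu)$ is fixed, a split is \emph{optimal} exactly when it maximizes $\E_\eta F$ among splits with the same mean.
The \emph{continuation gross value} $G(\mu)$ is the largest gross utility of an optimal split of $\mu$.
We write $\underline G(\mu)$ for the smallest.

These extrema are attained.
The vectors $\E_{\nu\sim\eta}(\nu,F(\nu),v(\nu))$ form the convex hull of a compact set in Euclidean space, and this hull is compact.
So we may fix the first component, maximize the second, and then maximize or minimize the third.
Jensen's inequality for $v$ gives
\begin{equation}
  G\ge\underline G\ge v.
\label{eq:above}
\end{equation}

\subsection{AI Advice and Gross Comparisons}
\label{subsec:advice}

An \emph{AI signal} $Y$ has finitely many values and a known distribution in each state.
It is observed for free and moves the prior $\mu_0$ to a posterior $\mu_Y$ with $\E\mu_Y=\mu_0$.
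Acquisition then starts from $\mu_Y$.

\begin{definition}[Gross Comparisons]
The signal $Y$ is \emph{weakly gross-improving} at $\mu_0$ if $\E G(\mu_Y)\ge G(\mu_0)$.
Otherwise it is \emph{gross-harmful} at $\mu_0$.
\end{definition}

\section{General Decision Problems}
\label{sec:general}

Section~\ref{subsec:criterion} records the convexity criterion.
Section~\ref{subsec:binary} presents the secant argument for two states.

\subsection{Convexity Criterion}
\label{subsec:criterion}

\begin{theorem}[Convexity Criterion]
\label{thm:criterion}
If $G$ is convex, then no AI signal is gross-harmful at any prior.
Otherwise some two-valued AI signal is gross-harmful at some prior.
\end{theorem}

Appendix~\ref{app:criterion} gives the standard argument, which combines Jensen's inequality with the fact that every split is induced by a signal~\cite{KG}.

\subsection{Binary State: One Secant}
\label{subsec:binary}

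We need only one fact about optimal acquisition, and it holds for any number of states.

\begin{lemma}[Exchange]
\label{lem:exchange}
If $\eta$ is an optimal split, then every split $\sigma$ with $\supp\sigma\subseteq\supp\eta$ is optimal for its own mean.
\end{lemma}

\begin{theorem}[No Gross Harm with Two States]
\label{thm:binary}
Let $|\X|=2$.
Whatever the finite action set, the payoffs, and the UPS cost, all AI signals are weakly gross-improving at all priors.
\end{theorem}

Appendix~\ref{app:binary} proves both statements.
Let $\ell$ be the secant of $v$ through the extreme posteriors of the split selected without advice.
If advice leaves the belief between these posteriors, splitting to them remains optimal and earns $\ell$.
If advice moves the belief beyond them, acting at once already earns at least $\ell$.
Averaging the affine function $\ell$ finishes the proof.

The argument uses two states only because these two cases exhaust a line.
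With three states advice can leave the line, and harm does occur~\cite[Example~1]{CLH}.

\section{Application: Classification with Shannon Costs}
\label{sec:classification}

Let $\X=\A=\{1,\dots,n\}$, and let
\[
  u(a,i)=b_i+w_i\mathbf 1\{a=i\},\qquad
  \Phi=\lambda H,\qquad
  H(\nu)=-\sum\nolimits_i\nu_i\log\nu_i,
\]
with all $w_i>0$ and $\lambda>0$.
Section~\ref{subsec:threshold} computes $G$.
Section~\ref{subsec:slope} derives the slope test, and Section~\ref{subsec:cases} applies it.

\subsection{Threshold Formula}
\label{subsec:threshold}

Write $\mu(J)=\sum_{i\in J}\mu_i$ and $t_+=\max\{t,0\}$, and set
\[
  E_i=e^{w_i/\lambda},\qquad
  c_i=\frac1{E_i-1},\qquad
  g_i=w_i(1+c_i),\qquad
  N_J=1+\sum_{i\in J}c_i.
\]
The \emph{threshold} is the positive convex function
\begin{equation}
  \tau=\tau(\mu)=\max_{J\subseteq\X}\frac{\mu(J)}{N_J}.
\label{eq:tau}
\end{equation}
This definition says that $\sum_{i\in J}(\mu_i-c_i\tau)\le\tau$ for all $J$, with equality for some $J$.
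The left side is largest when $J$ collects the positive terms, so
\begin{equation}
  \sum\nolimits_i(\mu_i-c_i\tau)_+=\tau.
\label{eq:balance}
\end{equation}
A label is \emph{active} at $\mu$ if the optimal policy chooses it with positive probability.

\begin{lemma}[Threshold Formula]
\label{lem:threshold}
Every belief $\mu$ has a unique optimal split.
Label $i$ is active if and only if $\mu_i>c_i\tau$, and
\begin{equation}
  G(\mu)=b\cdot\mu+\sum\nolimits_i g_i(\mu_i-c_i\tau)_+.
\label{eq:G}
\end{equation}
\end{lemma}

Appendix~\ref{app:threshold} contains the proof.
Each optimal posterior consists of a common base $(\min\{\mu_i,c_i\tau\})_i$ and an extra mass $\tau$ on the chosen label.

\subsection{Slope Test: One Identity}
\label{subsec:slope}

For nonempty $J$ and $k\notin J$, the slope jump of~\cite{CLH} is
\[
  \Delta_{J,k}
  =\frac{w_kE_k}{E_k-1}
   -\frac{\sum_{i\in J}w_iE_i/(E_i-1)^2}{1+\sum_{i\in J}1/(E_i-1)}
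  =g_k-\frac1{N_J}\sum_{i\in J}c_ig_i.
\]
The boundary $(J,k)$ is \emph{feasible} if the regions of beliefs with active sets $J$ and $J\cup\{k\}$ share a facet.
Number the labels so that $g_n=\min_i g_i$.
Since $g_i=w_i/(1-e^{-w_i/\lambda})$ increases with $w_i$, label $n$ has the lowest stake.
Define
\[
  D=g_n-\sum_{i<n}c_i(g_i-g_n).
\]

\begin{theorem}[Slope Test and Its Single-Inequality Form]
\label{thm:slope}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item All AI signals are weakly gross-improving at all priors.
\item $\Delta_{J,k}\ge0$ for every feasible boundary $(J,k)$.
\item $D\ge0$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is the slope test of~\cite{CLH}, and (iii) is our addition.
The proof, in Appendix~\ref{app:slope}, rests on the identity
\begin{equation}
  G(\mu)=b\cdot\mu+D\,\tau(\mu)
  +\sum_{i<n}(g_i-g_n)\max\{\mu_i,\,c_i\tau(\mu)\}.
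\label{eq:identity}
\end{equation}
If $D\ge0$, every term is convex.
If $D<0$, consider a belief at which label $n$ is about to join all the others in the active set.
Near that belief the last sum is linear, while $D\tau$ has a concave kink.

\subsection{Classification Problems Without Gross Harm}
\label{subsec:cases}

The two positive cases found in~\cite{CLH} now reduce to the sign of $D$.

\begin{corollary}[Equal Stakes or Three Labels]
\label{cor:cases}
If all $w_i$ are equal, or if $n\le3$, then no AI signal is gross-harmful.
With equal stakes, $G(\mu)=b\cdot\mu+g_n\tau(\mu)$.
\end{corollary}

Appendix~\ref{app:cases} gives the calculation.
By contrast, the four-label triage problem of~\cite[Example~2]{CLH} has $D\approx-10.908$.
Appendix~\ref{app:numerical} recovers its gross loss from Eq.~\eqref{eq:identity}.

\section{Discussion and Extension}
\label{sec:discussion}

Section~\ref{subsec:comparison} lists the steps that the new proofs remove.
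Section~\ref{subsec:ties} treats the opposite tie-breaking rule.

\subsection{Comparison of the Proofs}
\label{subsec:comparison}

The binary-state proof in~\cite{CLH} forms the concave envelope of $F$ and locates its maximal affine faces.
It then identifies the selected split on each face, shows that no information is acquired elsewhere, and orders the slopes of the resulting pieces.
The proof here replaces these steps with Lemma~\ref{lem:exchange} and the position of a convex function relative to one secant.

Their slope-test proof establishes the logit representation and solves its KKT conditions on each active-set cell.
It then shows continuity across the subdivision, computes the difference between adjacent formulas, and passes from facets to global convexity by a limiting argument.
The proof here obtains a global formula from Gibbs' inequality and rearranges it.
No boundary is examined for sufficiency, and only one is examined for necessity.

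\subsection{Extension: Minimal-Information Tie-Breaking}
\label{subsec:ties}

Chen, Lin, and Huang also show that the binary-state conclusion survives when the decision maker selects the cheapest optimal split.
All optimal splits of a belief have the same net utility, so this rule yields $\underline G$.
The secant argument covers it too.

\begin{proposition}[Minimal-Information Selection]
\label{prop:ties}
If $|\X|=2$, then $\E\,\underline G(\mu_Y)\ge\underline G(\mu_0)$ for every prior $\mu_0$ and every AI signal $Y$.
\end{proposition}

Appendix~\ref{app:ties} draws the secant through the innermost posteriors instead of the outermost ones.
In classification, Lemma~\ref{lem:threshold} shows that there are no ties to break.

\section{Conclusion}
\label{sec:conclusion}

The convexity theorems of Chen, Lin, and Huang have short global proofs.
With two states, the posteriors chosen without advice determine a supporting line of the gross value.
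In Shannon classification, harm depends on the sign of a single coefficient, which compares the lowest-stake label with all the others.
We do not know whether a similar one-coefficient test exists for other UPS costs.

\newpage
\appendix
\renewcommand{\theHsection}{appendix.\arabic{section}}

Appendix~\ref{app:proofs} contains all proofs.
Appendix~\ref{app:numerical} is a numerical check on which no proof depends.

\section{Proofs}
\label{app:proofs}

\subsection{Convexity Criterion}
\label{app:criterion}

\begin{pf}{Theorem~\ref{thm:criterion}}
If $G$ is convex, then $\E G(\mu_Y)\ge G(\E\mu_Y)=G(\mu_0)$.
Otherwise $tG(\mu^1)+(1-t)G(\mu^2)<G(\mu)$ for some $\mu=t\mu^1+(1-t)\mu^2$ with $0<t<1$.
Take the prior $\mu$ and the signal $Y\in\{1,2\}$ with $P(Y=1\mid x)=t\mu^1_x/\mu_x$ whenever $\mu_x>0$.
Its posteriors are $\mu^1$ and $\mu^2$, with probabilities $t$ and $1-t$, so it is gross-harmful.
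\end{pf}

\subsection{Binary State}
\label{app:binary}

\begin{pf}{Lemma~\ref{lem:exchange}}
Suppose a split $\sigma'$ has the same mean as $\sigma$ and $\E_{\sigma'}F>\E_\sigma F$.
For small $\varepsilon>0$, the measure $\eta+\varepsilon(\sigma'-\sigma)$ is nonnegative because $\supp\sigma\subseteq\supp\eta$.
It is then a split with the same mean as $\eta$ and a larger expectation of $F$, a contradiction.
\end{pf}

\begin{pf}{Theorem~\ref{thm:binary}}
View beliefs as points of $[0,1]$.
Let $\eta$ be an optimal split of $\mu_0$ with $\E_\eta v=G(\mu_0)$, and let $[s,t]$ be the convex hull of its support.
If $s=t$, then $G(\mu_0)=v(\mu_0)\le\E v(\mu_Y)\le\E G(\mu_Y)$ by Eq.~\eqref{eq:above}.

Otherwise let $\ell$ be the affine function that agrees with $v$ at $s$ and $t$.
By convexity, $v\le\ell$ on $[s,t]$ and $v\ge\ell$ elsewhere.
For $q\notin[s,t]$, Eq.~\eqref{eq:above} gives $G(q)\ge v(q)\ge\ell(q)$.
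For $q\in[s,t]$, the split of $q$ supported in $\{s,t\}$ has gross utility $\ell(q)$ and is optimal by Lemma~\ref{lem:exchange}, so again $G(q)\ge\ell(q)$.
Therefore
\[
  \E G(\mu_Y)\ge\E\,\ell(\mu_Y)=\ell(\mu_0)=\E_\eta\ell\ge\E_\eta v=G(\mu_0),
\]
as required.
\end{pf}

\subsection{Threshold Formula}
\label{app:threshold}

We use Gibbs' inequality in the following form.
If $\nu$ is a probability vector and $z$ is a positive vector of total mass at most one, then $\sum_i\nu_i\log(z_i/\nu_i)\le0$, with equality if and only if $\nu=z$.
Terms with $\nu_i=0$ count as zero.
The inequality follows by applying $\log t\le t-1$ to each remaining term.

\begin{pf}{Lemma~\ref{lem:threshold}}
The baseline adds $b\cdot\mu$ to the payoff of every policy, so assume $b=0$.
Put $m_i=\min\{\mu_i,c_i\tau\}$.
By Eq.~\eqref{eq:balance}, the vector $m$ has mass $1-\tau$.
Let $z^a$ be $m$ with its $a$th coordinate multiplied by $E_a=1+1/c_a$.
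Its mass is $1-\tau+m_a/c_a\le1$.
Thus $z^a$ is a belief exactly when $m_a=c_a\tau$, and in that case $z^a=m+\tau e_a$, where $e_a$ is the $a$th unit vector.

Every posterior $\nu$ in a split of $\mu$ vanishes outside $S=\supp\mu$, and $m$ is positive exactly on $S$.
For such $\nu$ and any action $a$, Gibbs' inequality gives
\[
  w_a\nu_a+\lambda H(\nu)+\lambda\sum_{i\in S}\nu_i\log m_i
  =\lambda\sum_{i\in S}\nu_i\log\frac{z^a_i}{\nu_i}\le0,
\]
with equality if and only if $\nu=z^a$.
Average over a split $\eta$ of $\mu$, with a best action $a$ taken at each posterior.
The third term on the left is linear in $\nu$, so
\[
  \E_\eta F\le-\lambda\sum_{i\in S}\mu_i\log m_i.
\]
Equality requires that each action $a$ be taken only at the posterior $z^a=m+\tau e_a$.
If $r_a$ is the probability of action $a$, the mean condition then reads $m+\tau r=\mu$, which forces
\[
  r_a=(\mu_a-c_a\tau)_+/\tau.
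\]
Conversely, these weights sum to one by Eq.~\eqref{eq:balance}, and $z^a$ is a belief whenever $r_a>0$.
They define a split of $\mu$ that attains the bound, so it is the unique optimal split.
For an active label $a$ we have $z^a_a=(1+c_a)\tau$.
The gross utility is therefore $\sum_a r_aw_az^a_a=\sum_a g_a(\mu_a-c_a\tau)_+$.
\end{pf}

\subsection{Slope Test}
\label{app:slope}

\begin{pf}{Theorem~\ref{thm:slope}}
Eqs.~\eqref{eq:balance} and~\eqref{eq:G} give
\[
  G(\mu)=b\cdot\mu+g_n\tau+\sum_{i<n}(g_i-g_n)(\mu_i-c_i\tau)_+.
\]
Substituting $(\mu_i-c_i\tau)_+=\max\{\mu_i,c_i\tau\}-c_i\tau$ yields Eq.~\eqref{eq:identity}.
Let $I=\{1,\dots,n-1\}$.
Because $g_n$ is the smallest of the $g_i$, every pair $(J,k)$ satisfies
\begin{equation}
  N_J\Delta_{J,k}
  =g_k-\sum_{i\in J}c_i(g_i-g_k)
  \ge g_n-\sum_{i\in J}c_i(g_i-g_n)
  \ge D,
\label{eq:worst}
\end{equation}
with equality throughout for $(J,k)=(I,n)$.

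Suppose $D\ge0$.
Then (ii) holds by Eq.~\eqref{eq:worst}.
Every term in Eq.~\eqref{eq:identity} is convex because $\tau$ is, so (i) holds by Theorem~\ref{thm:criterion}.

Suppose $D<0$, so that $n\ge2$.
Write $N=N_\X$ and consider the interior belief
\[
  \mu^\circ_i=\frac{c_i+1/(n-1)}{N}\quad(i<n),
  \qquad
  \mu^\circ_n=\frac{c_n}{N}.
\]
We have $\mu^\circ(J)/N_J\le1/N$, with equality exactly for $J=I$ and $J=\X$.
In particular, $\mu^\circ_i>c_i\tau(\mu^\circ)$ for all $i<n$.
By continuity, at all beliefs $\mu$ near $\mu^\circ$ every label in $I$ is active, and
\[
  \tau(\mu)
  =\max\Bigl\{\frac{1-\mu_n}{N_I},\frac1N\Bigr\}
  =\frac1N+\frac{(\mu^\circ_n-\mu_n)_+}{N_I}.
\]
Hence label $n$ is active in this neighborhood exactly when $\mu_n>\mu^\circ_n$.
The boundary $(I,n)$ is thus feasible, and $\Delta_{I,n}=D/N_I<0$, so (ii) fails.
In the same neighborhood, Eq.~\eqref{eq:identity} writes $G$ as an affine function plus $(D/N_I)(\mu^\circ_n-\mu_n)_+$.
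This is not convex, so (i) fails by Theorem~\ref{thm:criterion}.
\end{pf}

\subsection{Equal Stakes and Three Labels}
\label{app:cases}

\begin{pf}{Corollary~\ref{cor:cases}}
With equal stakes, $D=g_n>0$ and the last sum in Eq.~\eqref{eq:identity} vanishes.
For general stakes we use the same two scalar estimates as~\cite{CLH}.
With $s=w_i/\lambda>0$,
\[
  g_i=\frac{\lambda s}{1-e^{-s}}>\lambda,
  \qquad
  c_i(g_i-\lambda)=\lambda\,\frac{se^s-e^s+1}{(e^s-1)^2}<\frac\lambda2.
\]
The first rearranges to $e^{-s}>1-s$ and the second to $\sinh s>s$.
Hence $D>\lambda-(n-1)\lambda/2$, so $D>0$ when $n\le3$.
Theorem~\ref{thm:slope} applies in both cases.
\end{pf}

\subsection{Minimal-Information Tie-Breaking}
\label{app:ties}

\begin{pf}{Proposition~\ref{prop:ties}}
For each realization $y$, choose an optimal split of $\mu_y$ with gross utility $\underline G(\mu_y)$.
Their average over $Y$ is a split $\rho$ of $\mu_0$ with $\E_\rho v=\E\,\underline G(\mu_Y)$.
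Let $\eta$ be an optimal split of $\mu_0$.

Suppose $q\in\supp\rho$ lies in the convex hull of $\supp\eta$, and let $\sigma$ be a split of $q$ supported in $\supp\eta$.
By Lemma~\ref{lem:exchange}, both $\sigma$ and the point mass $\delta_q$ are optimal.
For small $\varepsilon>0$, the split $\eta+\varepsilon(\delta_q-\sigma)$ is therefore optimal and has support $\supp\eta\cup\{q\}$.
We may thus assume that $\supp\eta$ contains every such $q$.

If $\mu_0\in\supp\eta$, Lemma~\ref{lem:exchange} gives $\underline G(\mu_0)\le v(\mu_0)\le\E_\rho v$.
Otherwise let $s<\mu_0<t$ be adjacent points of $\supp\eta$, and let $\ell$ be the secant of $v$ through them.
Since $\rho$ has no mass in $(s,t)$, we have $\E_\rho v\ge\E_\rho\ell=\ell(\mu_0)$.
The split of $\mu_0$ on $\{s,t\}$ is optimal by Lemma~\ref{lem:exchange}, so $\ell(\mu_0)\ge\underline G(\mu_0)$.
\end{pf}

\section{Numerical Verification}
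\label{app:numerical}

Example~2 of~\cite{CLH} has $b=0$, $w=(30,30,30,5)$, and $\lambda=100$.
Rounded values of the constants are
\[
  c_1=2.85830,\quad c_4=19.50417,\quad
  g_1=115.7489,\quad g_4=102.5208,\quad D=-10.9082.
\]
In the prior and in both AI posteriors, the first three labels are equally likely and active.
Eqs.~\eqref{eq:tau} and~\eqref{eq:identity} give the following values.
\[
\begin{array}{lccc}
\toprule
\text{Belief} & \mu_4 & \tau & G\\
\midrule
\text{Prior} & 0.62 & 0.0396872 & 4.59374\\
\text{Posterior with probability }4/5 & 0.70 & 0.0343890 & 3.59329\\
\text{Posterior with probability }1/5 & 0.30 & 0.0731079 & 8.46216\\
\bottomrule
\end{array}
\]
At these three beliefs the last sum in Eq.~\eqref{eq:identity} agrees with one linear function.
The change in gross utility is therefore
\[
  D\,\bigl(\E\tau(\mu_Y)-\tau(\mu_0)\bigr)
  \approx-10.9082\times0.0024456\approx-0.02668,
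\]
which matches the value reported in~\cite{CLH}.

\end{document}
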